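\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Ent}{\operatorname{H}}
\newcommand{\Inf}{\operatorname{I}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}

\title{Sampling Permutations with Cell Probes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
How many adaptive probes to random cells over $[n]$ does each output symbol need, if the $n$ outputs are to resemble a uniform permutation? Alekseev, G\"o\"os, Myasnikov, Riazanov, and Sokolov (STOC 2026) proved that with $(\log n)^{1/2-\varepsilon}$ probes the statistical distance is at least $1-\exp(-n^{\Omega(1)})$. We give a short proof of their theorem that uses only basic properties of entropy and Jensen's inequality. The proof also yields better parameters: for $d\le \log n/(16\log\log n)$ probes, the distance is at least $1-\exp(-\Omega(n/d^2))$. This answers two of their open questions.
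\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Some card shuffles can be evaluated locally: to learn which card ends up in a given position, it is enough to look at a few of the random choices made during the shuffle. Czumaj~\cite{Czu15} constructed a nearly uniform shuffle of $n$ cards in which $O(\log^2 n)$ looks suffice. This paper gives a simple reason why nearly logarithmically many are necessary.

\paragraph{Cell-probe model.}
A \emph{decision forest of depth $d$} is a map $f\colon[n]^s\to[n]^n$ whose coordinates $f_1,\dots,f_n$ are computed by decision trees. Each tree adaptively probes at most $d$ input cells, and a probe returns the whole symbol stored in the cell. The number of cells is unrestricted, and we may even take $[n]^{\N}$ as the domain.

\paragraph{Sampling permutations.}
We regard the permutations of $[n]$ as a subset $S_n\subseteq[n]^n$. Every string outside $S_n$ has a \emph{collision}, that is, two equal symbols. Random variables are in boldface, $\bm x\sim A$ means that $\bm x$ is uniform over $A$, and $\Delta$ is statistical distance. Logarithms are base~$2$.

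Viola~\cite{Vio20} conjectured that forests of constant depth cannot approximately sample $\bm\pi\sim S_n$. Alekseev, G\"o\"os, Myasnikov, Riazanov, and Sokolov~\cite[Theorem~1]{AGMRS26} proved this in a strong form: for every constant $\varepsilon>0$, the output of a forest of depth $(\log n)^{1/2-\varepsilon}$ has distance at least $1-\exp(-n^{\Omega(1)})$ from $\bm\pi$.\footnote{The displayed statement in their arXiv version has $\exp(n^{-\Omega(1)})$. This is a misprint for $\exp(-n^{\Omega(1)})$, the bound in their proof.} Their proof first develops concentration inequalities for decision forests and then lowers the depth one level at a time. They close with several questions, including these two.

\begin{question}[\cite{AGMRS26}]\label{q}
Does the lower bound extend to depth $\Omega(\log n/\log\log n)$? Does it hold with distance $1-\exp(-n^{1-o(1)})$?
\end{question}

We prove their theorem by estimating a single conditional entropy in two ways. With no extra work, the argument answers both parts of Question~\ref{q} positively.

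\begin{theorem}[Main result]\label{thm:main}
Let $n\ge16$, and let $f\colon[n]^{\N}\to[n]^n$ be a decision forest of depth $d$, where $1\le d\le\log n/(16\log\log n)$. Then $\bm u\sim[n]^{\N}$ and $\bm\pi\sim S_n$ satisfy
\[
 \Delta(\bm\pi,f(\bm u))\;\ge\;1-2^{-n/(320d^2)}-\frac{n^{n/2}}{n!}\;=\;1-\exp(-\Omega(n/d^2)).
\]
\end{theorem}

For large $n$ the permitted range includes depth $(\log n)^{1/2-\varepsilon}$, and $n/d^2\ge n/\log^2n$ throughout the range. Thus Theorem~\ref{thm:main} contains the main theorem of~\cite{AGMRS26}.

\subsection{Other related work}

The complexity of sampling was put forward as a subject by Viola~\cite{Vio12}. For permutations, the first lower bounds concerned \emph{nonadaptive} probes: $\Omega(\log\log n)$ by Viola~\cite{Vio20} and $\tilde\Omega(\log n)$ by Yu and Zhan~\cite{YZ24}. A second theorem of~\cite{AGMRS26}, which we do not reprove, raises this to $n^{\Omega(1)}$. For other distributions, Viola~\cite{Vio23} proved adaptive lower bounds, and Byramji, Kane, Morris, and Ostuni~\cite{BKMO26} gave a nearly optimal separation of adaptive from nonadaptive probes. Huang~\cite{Hua26} uses entropy and a change of measure to study permutation sampling in a different model, where the resources are rounds and shared randomness. For adaptive probes and permutations, the only earlier proof we know of is that of~\cite{AGMRS26}.

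\subsection{Succinct data structure lower bounds}

Viola's reduction~\cite{Vio12} turns Theorem~\ref{thm:main} into a space lower bound. The previous bound for adaptive probes was $\log n!+n^{\Omega(1)}$ bits, for $(\log n)^{1/2-\varepsilon}$ probes~\cite{AGMRS26}.

\begin{corollary}
Let $n$ and $d$ be as in Theorem~\ref{thm:main}. If a data structure stores any $\pi\in S_n$ in $s$ cells over $[n]$ and computes each $\pi(i)$ with $d$ adaptive probes, then $s\log n\ge\log n!+\Omega(n/d^2)$.
\end{corollary}
\begin{proof}
The query algorithms form a depth-$d$ forest $f$ that outputs each permutation with probability at least $n^{-s}$. Hence $n!/n^s\le1-\Delta(\bm\pi,f(\bm u))\le\exp(-\Omega(n/d^2))$.
\end{proof}

\subsection{Structure}

Section~\ref{sec:tech} explains the idea on forests that always output a permutation. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three lemmas, which are proved in Sections~\ref{sec:entropy}--\ref{sec:encoding}. Section~\ref{sec:open} lists what remains open.

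\section{Techniques}\label{sec:tech}

A forest has finitely many nodes, so from now on its domain is $[n]^s$ for a finite $s$. Let $q_j(x)$ be the number of trees that probe cell $j$ on input $x$. Then
\begin{equation}\label{eq:load}
 \sum_{j\in[s]}q_j(x)\le nd .
\end{equation}
Write $x^{j\to a}$ for $x$ with cell $j$ set to $a$. The permutations obtainable by rewriting cell $j$ form the set
\[
 L_j(x)\coloneqq\{f(x^{j\to a}) : a\in[n]\}\cap S_n .
\]
The proof rests on the observation that this set is small: rewriting a cell can only rearrange values among the trees that probe it.

\begin{fact}\label{fact:cell}
For all $x$ and $j$ we have $|L_j(x)|\le(\log n)^{q_j(x)}$.
\end{fact}
\begin{proof}
Let $q=q_j(x)$. The $n-q$ trees that do not probe $j$ on $x$ keep their outputs on $x^{j\to a}$, and these outputs extend to a permutation in at most $q!$ ways. There are also only $n$ choices of $a$. So $|L_j(x)|\le\min(q!,n)$. If $q\le\log n$ then $q!\le(\log n)^q$, and otherwise $n<2^q\le(\log n)^q$.
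\end{proof}

\subsection{Warm-up: forests without collisions}

Suppose that $f(x)\in S_n$ for every $x$. Let $\bm u\sim[n]^s$, and let $\bm u_{-j}$ denote all cells but the $j$-th. By the chain rule and the independence of the cells,
\begin{equation}\label{eq:han}
 \Ent(f(\bm u))=\sum_j\Inf(f(\bm u);\bm u_j\mid\bm u_{<j})
 \le\sum_j\Inf(f(\bm u);\bm u_j\mid\bm u_{-j})
 =\sum_j\Ent(f(\bm u)\mid\bm u_{-j}).
\end{equation}
The set $L_j(\bm u)$ is determined by $\bm u_{-j}$ and contains $f(\bm u)$. Fact~\ref{fact:cell} and~\eqref{eq:load} therefore give
\[
 \Ent(f(\bm u))\le\sum_j\Exp[\log|L_j(\bm u)|]\le nd\log\log n .
\]
A nearly uniform permutation has entropy $\Omega(n\log n)$, so $d=\Omega(\log n/\log\log n)$.

\subsection{What changes in the general case?}

To get distance close to $1$, we must run this argument inside a set $A$ of inputs whose density may be tiny. Resampling one cell within $A$ may then achieve nothing, since $A$ could be an error-correcting code. So we resample many cells at once: a random set $\bm R$ that contains each cell with probability $p\approx1/d^2$. This moves us from $\bm x\in A$ to another input $\bm y\in A$.

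We then apply the changes to $\bm x$ separately, obtaining one \emph{hybrid} input for each cell of $\bm R$. A tree rarely probes two cells of $\bm R$, so the outputs on the hybrids almost determine $f(\bm y)$. The hybrids need not lie in $A$, but most of them still yield permutations. The reason is that a collision is certified by $2d$ cells, and it persists in $f(\bm y)$ unless $\bm R$ contains a second one of them. Hence Fact~\ref{fact:cell} applies to most hybrids, as in the warm-up.

\paragraph{Comparison to \cite{AGMRS26}.}
We keep the statistical test of~\cite{Vio20,AGMRS26}: the output either has a collision or falls into a small set. Two further ideas above also occur in~\cite{AGMRS26}. Inequality~\eqref{eq:han}, a form of Han's inequality~\cite{Han78}, is their Fact~1, which they apply to large blocks of cells. Their depth reduction uses that a random set of density $p$ contains two given cells with probability only $p^2$.

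The difference is that they restrict the forest until many outputs are independent and then find a collision, whereas we use the absence of collisions to compress the output. As a result we need no induction on the depth and no restriction that makes the forest Lipschitz. Their tail bounds for forests, concentration of conditional entropy, coupling and containment lemmas, and collision lemma are not needed either. Cells probed by many trees need no separate treatment, because Fact~\ref{fact:cell} already covers them.

\paragraph{Other sources.}
Erasing cells and re-encoding the affected answers is a known way to prove data structure lower bounds. Golynski~\cite{Gol09} used it for permutations with both forward and inverse queries, and choosing the cells at random is the cell-sampling method~\cite{PTW10}. The proof of Lemma~\ref{lem:entropy} contains the usual proof of Shearer's inequality~\cite{CGFS86}. Lemma~\ref{lem:hybrid} is inspired by the satisfiability coding lemma of Paturi, Pudl\'ak, and Zane~\cite{PPZ97}, and it uses the standard change of measure through an exponential moment. We prove everything that we use.

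\section{Proof of the Main Result}\label{sec:main}

\paragraph{The test.}
Define the set of frequent outputs, and the set of inputs that yield an infrequent permutation:
\[
 F\coloneqq\{\sigma\in[n]^n : |f^{-1}(\sigma)|>n^{s-n/2}\},
 \qquad
 A\coloneqq f^{-1}(S_n\setminus F).
\]
Since $|F|\le n^{n/2}$, the event $S_n\setminus F$ shows that
\begin{equation}\label{eq:test}
 \Delta(\bm\pi,f(\bm u))\ge1-\frac{n^{n/2}}{n!}-\frac{|A|}{n^s}.
\end{equation}
If $A$ is empty we are done. Otherwise write $|A|=2^{-k}n^s$. We must show that $k\ge n/(320d^2)$.

\paragraph{The experiment.}
Let $p\coloneqq1/(40d^2)$.
\begin{enumerate}
 \item Draw $\bm x\sim A$. Independently, form $\bm R\subseteq[s]$ by including each cell independently with probability $p$.
 \item Let $\bm C\subseteq[n]^s$ be the subcube of all inputs that agree with $\bm x$ outside $\bm R$. Draw $\bm y\sim A\cap\bm C$.
 \item For $j\in\bm R$ define the \emph{hybrid} $\bm h^j\coloneqq\bm x^{j\to\bm y_j}$. Call $j$ \emph{broken} if $f(\bm h^j)\notin S_n$, and let $\bm b$ be the number of broken cells.
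\end{enumerate}
We also define $\bm\kappa$ by $|A\cap\bm C|=2^{-\bm\kappa}|\bm C|$.

\begin{fact}\label{fact:exp}
The input $\bm y$ is uniform over $A$ and independent of $\bm R$. Moreover, $\Exp[\bm\kappa]\le k$.
\end{fact}
\begin{proof}
Fix $\bm R=R$. The subcubes with free cells $R$ partition $[n]^s$, and a subcube $C$ is chosen with probability $|A\cap C|/|A|$. So $\bm y$ takes each value in $A$ with probability $1/|A|$. Also,
\[
 \Exp[2^{\bm\kappa}]=\sum_{C:\,A\cap C\neq\emptyset}\frac{|A\cap C|}{|A|}\cdot\frac{|C|}{|A\cap C|}\le\frac{n^s}{|A|}=2^k,
\]
and Jensen's inequality gives $\Exp[\bm\kappa]\le k$.
\end{proof}

\paragraph{Three lemmas.}
When $k$ is small, the lemmas say that resampling creates much entropy in the output, that few cells are broken, and that few broken cells allow only little entropy.

\begin{lemma}[Entropy lemma]\label{lem:entropy}
$\Ent(f(\bm y)\mid\bm x,\bm R)\ge\frac12\,pn\log n-k$.
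\end{lemma}

\begin{lemma}[Hybrid lemma]\label{lem:hybrid}
$\Exp[\bm b]\le k+4p^2d^2n$.
\end{lemma}

\begin{lemma}[Encoding lemma]\label{lem:encoding}
$\Ent(f(\bm y)\mid\bm x,\bm R)\le2pnd\log\log n+(\Exp[\bm b]+p^2d^2n)\log n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Together the lemmas give
\[
 \tfrac12\,pn\log n-k\le2pnd\log\log n+(k+5p^2d^2n)\log n .
\]
Dividing by $\log n$ and using $k/\log n\le k$, we obtain
\[
 2k\ge pn\left(\frac12-\frac{2d\log\log n}{\log n}-5pd^2\right)\ge pn\left(\frac12-\frac18-\frac18\right)=\frac{pn}4 .
\]
Thus $k\ge pn/8=n/(320d^2)$, and the theorem follows from~\eqref{eq:test}.
\end{proof}

\section{Entropy Lemma}\label{sec:entropy}

The resampled cells are nearly uniform given the other cells. They have noticeably less entropy once the output is known too, because an infrequent output has few preimages.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
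The distribution of $\bm y$ given $(\bm x,\bm R)$ depends only on $\bm C$, so
\begin{equation}\label{eq:diff}
 \Ent(f(\bm y)\mid\bm x,\bm R)=\Ent(f(\bm y)\mid\bm C)=\Ent(\bm y\mid\bm C)-\Ent(\bm y\mid\bm C,f(\bm y)).
\end{equation}
By Fact~\ref{fact:exp}, the first term on the right is
\[
 \Ent(\bm y\mid\bm C)=\Exp[\log|A\cap\bm C|]=\Exp[\,|\bm R|\log n-\bm\kappa\,]\ge ps\log n-k .
\]
For the second term, note that knowing $\bm C$ is the same as knowing $\bm R$ and $\bm y_{[s]\setminus\bm R}$. For each fixed $R$, the chain rule and the fact that conditioning reduces entropy give
\[
 \Ent(\bm y_R\mid\bm y_{[s]\setminus R},f(\bm y))\le\sum_{j\in R}\Ent(\bm y_j\mid\bm y_{<j},f(\bm y)).
\]
We average over $\bm R$, which is independent of $\bm y$, and get
\[
 \Ent(\bm y\mid\bm C,f(\bm y))\le p\sum_{j\in[s]}\Ent(\bm y_j\mid\bm y_{<j},f(\bm y))=p\,\Ent(\bm y\mid f(\bm y))\le p\,(s-n/2)\log n .
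\]
The last step holds because $f(\bm y)\notin F$ has at most $n^{s-n/2}$ preimages. Substituting both estimates into~\eqref{eq:diff} proves the lemma.
\end{proof}

\section{Hybrid Lemma}\label{sec:hybrid}

We show that a cell $j$ is broken only if $\bm y_j$ lands in a certain set $B_j\subseteq[n]$. These sets are small on average, and $\bm y$ cannot hit them much more often than a uniform point of the subcube does.

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
For $x\in A$, $j\in[s]$, and $a\in[n]$ we define a set $W(x,j,a)\subseteq[s]\setminus\{j\}$ of at most $2d$ cells. If $f(x^{j\to a})\in S_n$, the set is empty. Otherwise take the first pair of trees with equal outputs on $x^{j\to a}$, and let $W(x,j,a)$ consist of the cells other than $j$ that they probe on this input.

Condition on $\bm x=x$ and $\bm R=R$. This also fixes $\bm C=C$ and $\bm\kappa=\kappa$. Put
\[
 B_j\coloneqq\{a\in[n] : W(x,j,a)\cap R\neq\emptyset\},
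 \qquad
 N(z)\coloneqq|\{j\in R : z_j\in B_j\}|\quad\text{for }z\in C .
\]
If $j$ is broken, then $\bm y_j\in B_j$. Indeed, otherwise $\bm y$ agrees with $\bm h^j$ on $W(x,j,\bm y_j)\cup\{j\}$, so the two trees that collide on $\bm h^j$ also collide on $\bm y$. This is impossible, as $\bm y\in A$. Hence $\bm b\le N(\bm y)$.

The input $\bm y$ is uniform over a $2^{-\kappa}$ fraction of $C$, and the cells in $R$ of $\bm z\sim C$ are independent and uniform. Therefore
\[
 \Exp\big[2^{N(\bm y)}\big]\le2^{\kappa}\Exp_{\bm z\sim C}\big[2^{N(\bm z)}\big]=2^\kappa\prod_{j\in R}\Big(1+\frac{|B_j|}{n}\Big).
\]
By Jensen's inequality and $\log(1+t)\le2t$ for $t\ge0$,
\begin{equation}\label{eq:broken}
 \Exp[\bm b\mid\bm x=x,\bm R=R]\le\kappa+2\sum_{j\in R}\frac{|B_j|}{n}.
\end{equation}

Now keep $x$ fixed and average over $\bm R$. The sum in~\eqref{eq:broken} has expectation
\[
 \sum_{j\in[s]}\frac1n\sum_{a\in[n]}\Pr\big[\,j\in\bm R\text{ and }W(x,j,a)\cap\bm R\neq\emptyset\,\big].
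\]
Each probability is at most $p\cdot2dp$, because $j\notin W(x,j,a)$. If no tree probes $j$ on $x$, then $f(x^{j\to a})=f(x)\in S_n$ and the probability is $0$. So at most $nd$ cells $j$ contribute, and the expectation is at most $2p^2d^2n$. Averaging~\eqref{eq:broken} over $\bm x$ as well and using $\Exp[\bm\kappa]\le k$ proves the lemma.
\end{proof}

\section{Encoding Lemma}\label{sec:encoding}

We describe $f(\bm y)$ by the outputs on the hybrids, together with a correction for each tree that probes two resampled cells. To bound the entropy of each piece we use the following estimate. If a random variable $\bm v$ takes at most $n$ values outside a nonempty set $L$, then
\begin{equation}\label{eq:fano}
 \Ent(\bm v)\le1+\log|L|+\Pr[\bm v\notin L]\cdot\log n .
\end{equation}
This follows from the chain rule by first revealing whether $\bm v\in L$.

\begin{proof}[Proof of Lemma~\ref{lem:encoding}]
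For $i\in[n]$, let $\bm w_i\coloneqq f_i(\bm y)$ if $f_i$ probes at least two distinct cells of $\bm R$ on input $\bm y$, and let $\bm w_i\coloneqq\bot$ otherwise. Since $\bm R$ is independent of $\bm y$,
\begin{equation}\label{eq:double}
 \Pr[\bm w_i\neq\bot]\le\tbinom d2p^2\le p^2d^2 .
\end{equation}

Condition on $\bm x=x$ and $\bm R=R$. We claim that the variables $f(\bm h^j)$ for $j\in R$ and $\bm w_i$ for $i\in[n]$ determine $f(\bm y)$. A tree $f_i$ follows the same path on $x$ and on $\bm y$ until it first probes a cell of $R$, which leaves two cases.
\begin{itemize}
 \item If $f_i$ probes no cell of $R$ on $x$, then $f_i(\bm y)=f_i(x)$ and $\bm w_i=\bot$.
 \item Otherwise, let $j$ be the first cell of $R$ that it probes on $x$. If $\bm w_i\neq\bot$, then $f_i(\bm y)=\bm w_i$. If $\bm w_i=\bot$, then $j$ is the only cell of $R$ that it probes on $\bm y$, and so $f_i(\bm y)=f_i(\bm h^j)$.
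\end{itemize}
This proves the claim, so the entropy of $f(\bm y)$ is at most the sum of the entropies of these variables.

Let $Q\coloneqq\sum_{j\in R}q_j(x)$. The variable $f(\bm h^j)$ is constant unless $q_j(x)\ge1$, and $\bm w_i$ is constant unless $f_i$ probes a cell of $R$ on $x$. So at most $2Q$ of the variables are nonconstant, and we apply~\eqref{eq:fano} to those. For $\bm w_i$ we take $L=\{\bot\}$. For $f(\bm h^j)$, which has at most $n$ possible values, we take $L=L_j(x)$. This set contains $f(x)$, and $f(\bm h^j)\notin L_j(x)$ exactly when $j$ is broken. By Fact~\ref{fact:cell} we have $\sum_{j\in R}\log|L_j(x)|\le Q\log\log n$. Thus, still under the conditioning,
\[
 \Ent(f(\bm y))\le2Q+Q\log\log n+\Big(\Exp[\bm b]+\sum_{i\in[n]}\Pr[\bm w_i\neq\bot]\Big)\log n .
\]
Finally, average over $(\bm x,\bm R)$. These two are independent, so $Q$ has mean at most $pnd$ by~\eqref{eq:load}. The lemma now follows from~\eqref{eq:double} and $2\le\log\log n$.
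\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{Depth.}
The depth needed to sample a permutation within distance $1\%$ now lies between $\Omega(\log n/\log\log n)$ and the $O(\log^2n)$ that follows from~\cite{Czu15}. Our $\log\log n$ factor comes from Fact~\ref{fact:cell} and cannot be removed there, since one cell can store a whole permutation of about $\log n/\log\log n$ elements. Can a sampler exploit this to reach depth $o(\log n)$?

\paragraph{Distance.}
The depth-$1$ forest $f_i(x)=x_i$ has distance $1-n!/n^n\le1-e^{-n}$ from $\bm\pi$. So for constant $d$, the exponent in Theorem~\ref{thm:main} is optimal up to a constant factor. Must the exponent decrease with $d$ at all in the range of the theorem?

\begin{thebibliography}{AGMRS26}

\bibitem[AGMRS26]{AGMRS26}
Yaroslav Alekseev, Mika G\"o\"os, Konstantin Myasnikov, Artur Riazanov, and Dmitry Sokolov.
Sampling permutations with cell probes is hard.
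In \emph{STOC 2026}. arXiv:2512.02724.

\bibitem[BKMO26]{BKMO26}
Farzan Byramji, Daniel M. Kane, Jackson Morris, and Anthony Ostuni.
On the advantage of adaptivity for sampling with cell probes.
In \emph{APPROX/RANDOM 2026}. arXiv:2605.12873.

\bibitem[CGFS86]{CGFS86}
Fan Chung, Ronald Graham, P\'eter Frankl, and James Shearer.
Some intersection theorems for ordered sets and graphs.
\emph{Journal of Combinatorial Theory, Series A}, 43(1):23--37, 1986.

\bibitem[Czu15]{Czu15}
Artur Czumaj.
Random permutations using switching networks.
In \emph{STOC 2015}, pages 703--712.

\bibitem[Gol09]{Gol09}
Alexander Golynski.
Cell probe lower bounds for succinct data structures.
In \emph{SODA 2009}, pages 625--634.

\bibitem[Han78]{Han78}
Te Sun Han.
Nonnegative entropy measures of multivariate symmetric correlations.
\emph{Information and Control}, 36(2):133--156, 1978.

\bibitem[Hua26]{Hua26}
Haoxiang Huang.
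Shared randomness and parallel rounds in permutation sampling.
arXiv:2611.01028, 2026.

\bibitem[PPZ97]{PPZ97}
Ramamohan Paturi, Pavel Pudl\'ak, and Francis Zane.
Satisfiability coding lemma.
In \emph{FOCS 1997}.

\bibitem[PTW10]{PTW10}
Rina Panigrahy, Kunal Talwar, and Udi Wieder.
Lower bounds on near neighbor search via metric expansion.
In \emph{FOCS 2010}.

\bibitem[Vio12]{Vio12}
Emanuele Viola.
The complexity of distributions.
\emph{SIAM Journal on Computing}, 41(1):191--218, 2012.

\bibitem[Vio20]{Vio20}
Emanuele Viola.
Sampling lower bounds: Boolean average-case and permutations.
\emph{SIAM Journal on Computing}, 49(1):119--137, 2020.

\bibitem[Vio23]{Vio23}
Emanuele Viola.
New sampling lower bounds via the separator.
In \emph{CCC 2023}, pages 26:1--26:23.

\bibitem[YZ24]{YZ24}
Huacheng Yu and Wei Zhan.
Sampling, flowers and communication.
In \emph{ITCS 2024}, pages 100:1--100:11.

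\end{thebibliography}

\end{document}
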